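\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short path from fluctuation symmetry to GENERIC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kraaij, Lazarescu, Maes and Peletier showed that a symmetry of the large-deviation Hamiltonian is equivalent to a `pre-GENERIC' structure of the zero-cost flow, and that one extra variable turns this structure into GENERIC. We give a short, self-contained proof. The variational statements follow from one identity and one inequality, and the Jacobi identity follows from the orthogonality of a cross product to its factors. Neither the dissipation potential nor the drift is differentiated, so the result holds for potentials that are merely convex.
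\end{abstract}

\tableofcontents

\section{Introduction}

It has been understood since Onsager and Machlup~\cite{OM53} that the fluctuations of a particle system leave their mark on its macroscopic equation. Mielke, Peletier and Renger~\cite{MPR14} made this precise for reversible systems: time reversal is a symmetry of the large-deviation Lagrangian, and this symmetry makes the limiting equation a gradient flow, in general with non-quadratic dissipation.

For particles with inertia one expects instead an equation of GENERIC type~\cite{GO97},
\[
\dot z = L(z)\dd E(z) + \partial_\xi\Psi^*\bigl(z,-\tfrac12\dd S(z)\bigr),
\]
in which a Poisson operator $L$ and an energy $E$ contribute a conservative term. Duong, Peletier and Zimmer~\cite{DPZ13} connected this structure to large deviations for the Vlasov--Fokker--Planck equation. The general theorem is due to Kraaij, Lazarescu, Maes and Peletier~\cite{KLMP}; see~\cite{KLMP18} for the physics and~\cite{Re18,DO23} for later developments. It consists of the two links
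\[
\left\{\substack{\text{fluctuation symmetry}\\ \text{around a drift } W \perp \dd S}\right\}
\quad\overset{\text{A}}{\Longleftrightarrow}\quad
\left\{\substack{\text{pre-GENERIC}\\ \text{on } Z}\right\}
\quad\overset{\text{B}}{\Longrightarrow}\quad
\left\{\substack{\text{GENERIC}\\ \text{on } Z\times\bR}\right\}.
\]
Link A is Theorem~3.6 of~\cite{KLMP}, with its GENERIC version Corollary~3.7, and link B is Theorem~4.1 there.

Let us recall how these are proved. For A, the drift is subtracted and the gradient-flow theorem of~\cite{MPR14} is applied once in each direction. The flow is identified, and the energy is shown to be conserved, by differentiating the dissipation potential. Most of the labour lies in B, in the Jacobi identity for the operator $W\wedge\partial_a$ on $Z\times\bR$. In~\cite{KLMP} this takes an appendix, where the double brackets are expanded and the terms are cancelled with an auxiliary lemma. The same operator, an instance of Hojman's construction~\cite{Ho96}, occurs in Bizyaev, Borisov and Mamaev~\cite[Sec.~2.2]{BBM16}. They obtain the Jacobi identity from a general criterion for bivectors $u\wedge v$, which they trace back to Lie; see also~\cite[Prop.~3.7]{GW26}. That route is quick to quote, but it moves the work into the criterion, for which~\cite{BBM16} appeals to Darboux's theorem or to the calculus of the Schouten bracket.

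This note proves both links from the definitions.
\begin{enumerate}[A.]
\item Both directions of the equivalence are read off from one identity. It is the computation of~\cite[Lem.~2.1]{MPR14}, also used in~\cite{KLMP,KLMP18}, carried out with the drift left in place. We describe the flow $\bfF$ by the inequality $\ip{\bfF}{\xi}\le\cH(\xi)$ instead of by a derivative. Entropy decay and energy conservation are then its special cases $\xi=\dd S$ and $\xi=\pm\dd E$.
\item The three inner brackets in the Jacobi identity are the components of a cross product. This product is orthogonal to its two factors, and differentiating these two relations gives the identity in one line. No double bracket is expanded, and no Poisson geometry is needed. The device is borrowed from classical surface theory (Remark~\ref{rem:surface}).
\end{enumerate}

Section~\ref{sec:structures} contains the definitions. Link A is proved in Section~\ref{sec:symmetry} and link B in Section~\ref{sec:extension}, where we also give a direct proof of the variant with a physical energy~\cite[Thm.~4.6]{KLMP}. We do not revisit the applications to stochastic processes in~\cite[Sec.~3.4 and~5]{KLMP}.

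Like~\cite{KLMP}, we work on a finite-dimensional manifold. That paper assumes strictly convex, continuously differentiable potentials, and its authors expected convexity to be enough. The proof below confirms this. Beyond calculus, we use only \emph{biduality}: a finite convex function on a finite-dimensional vector space is the Legendre transform of its Legendre transform~\cite[Thm.~12.2]{Ro70}.

\section{Variational structures for evolution equations}
\label{sec:structures}

Let $Z$ be a smooth finite-dimensional manifold, and consider equations $\dot z=\bfF(z)$. No regularity is required of vector fields. We usually suppress the base point $z$, and a relation written without it is meant to hold at every $z\in Z$. The definitions follow~\cite{KLMP}, up to Remark~\ref{rem:convex}.

\subsection{Pre-GENERIC systems}

Let $\Psi^*:T^*Z\to\bR$ be convex on each fibre, with $\Psi^*(0)=0$, and let
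\[
\Psi(v)=\sup_{\xi\in T_z^*Z}\bigl\{\ip v\xi-\Psi^*(\xi)\bigr\}\in[0,\infty]
\]
be its Legendre transform. The transform of an even function is even, so by biduality
\begin{equation}\label{eq:even}
\Psi^*\text{ is even}\quad\Longleftrightarrow\quad\Psi\text{ is even}.
\end{equation}
In this case $(\Psi,\Psi^*)$ are called \emph{symmetric dissipation potentials}. Both are then non-negative and vanish at the origin, because an even convex function is minimal at $0$.

\begin{definition}
Let $S\in C^1(Z)$, and let $W$ be a vector field. A vector field $\bfF$ is \emph{pre-GENERIC} for $(S,\Psi^*,W)$ if $\Psi^*$ is even, $\ip W{\dd S}=0$, and
\begin{equation}\label{eq:balance}
\Psi(\bfF-W)+\Psi^*\bigl(-\tfrac12\dd S\bigr)+\tfrac12\ip{\bfF}{\dd S}=0.
\end{equation}
\end{definition}

\begin{example}\label{ex:oscillator}
Our running example is a damped oscillator. Take $z=(q,p)\in\bR^2$, $S=\frac12(q^2+p^2)$, $W=(p,-q)$ and $\Psi^*(\xi)=\psi(\xi_p)$, with $\psi$ even and convex and $\psi(0)=0$. Then~\eqref{eq:balance} describes
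\[
\dot q=p,\qquad \dot p\in-q+\partial\psi(-p/2),
\]
where $\partial\psi$ is the subdifferential. For $\gamma>0$, the choice $\psi(s)=\gamma s^2$ gives linear friction, $\psi(s)=2\gamma(\cosh s-1)$ gives the nonlinear friction of~\cite{KLMP18}, and $\psi(s)=\gamma|s|$ gives dry friction.
\end{example}

\subsection{GENERIC systems}

A \emph{Poisson operator} is a family of antisymmetric linear maps $L(z):T_z^*Z\to T_zZ$ whose bracket $\{f,g\}=\ip{L\dd g}{\dd f}$ obeys the Jacobi identity
\begin{equation}\label{eq:Jacobi}
\{\{f_2,f_3\},f_1\}+\{\{f_3,f_1\},f_2\}+\{\{f_1,f_2\},f_3\}=0
\end{equation}
for all smooth $f_1,f_2,f_3$. The identity is required wherever its left-hand side is defined, that is, wherever the three inner brackets are differentiable. For differentiable $L$ this means everywhere.

\begin{definition}
Let $S,E\in C^1(Z)$, and let $L$ be a Poisson operator. A vector field $\bfF$ is \emph{GENERIC} for $(S,E,\Psi^*,L)$ if it is pre-GENERIC for $(S,\Psi^*,L\dd E)$ and the degeneracy conditions
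\begin{equation}\label{eq:degeneracy}
L\dd S=0,\qquad \Psi^*(\xi+\alpha\,\dd E)=\Psi^*(\xi)\quad\text{for all }\xi\in T_z^*Z,\ \alpha\in\bR
\end{equation}
hold.
\end{definition}

The orthogonality $\ip{L\dd E}{\dd S}=0$ contained in this definition is no extra restriction, since it follows from $L\dd S=0$ by antisymmetry.

\begin{remark}\label{rem:convex}
In~\cite[Def.~2.1]{KLMP} the potentials are also required to be strictly convex and $C^1$. These properties may be added to the hypotheses of Theorem~\ref{thm:main}, since the potentials are the same throughout that statement. For GENERIC, however, strict convexity has to be given up, because it contradicts~\eqref{eq:degeneracy} wherever $\dd E\neq0$.
\end{remark}

\section{Fluctuation symmetry and pre-GENERIC}
\label{sec:symmetry}

\subsection{Hamiltonians and zero-cost flows}
\label{sec:setting}

Fix $S\in C^1(Z)$ and a vector field $W$, and write $\sigma=\frac12\dd S$. We consider a Hamiltonian and its Lagrangian,
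\[
\cH(\xi)=\ip W\xi+\cH_2(\xi),\qquad
\cL(v)=\sup_{\xi}\bigl\{\ip v\xi-\cH(\xi)\bigr\},
\]
where $\cH_2:T^*Z\to\bR$ is convex on each fibre and $\cH_2(0)=0$. In applications $\int\cL(z,\dot z)\,\dd t$ is the large-deviation cost of a path. As in~\cite{MPR14,KLMP}, we associate a potential $\Psi^*$ with $\cH_2$ by
\begin{equation}\label{eq:recentre}
\Psi^*(\eta)=\cH_2(\sigma+\eta)-\cH_2(\sigma),\qquad
\cH_2(\xi)=\Psi^*(\xi-\sigma)-\Psi^*(-\sigma).
\end{equation}
On functions that vanish at the origin these two formulas are inverse to each other, so one may equally well start from $\Psi^*$.

We call $\cH_2$ \emph{reversible} for $S$ if $\cH_2(\xi)=\cH_2(\dd S-\xi)$ for all $\xi$. The \emph{fluctuation symmetry} around $W$ is the relation
\begin{equation}\label{eq:FS}
\cL(W+v)=\cL(W-v)+\ip v{\dd S}\qquad\text{for all }v,
\end{equation}
in which both sides may be infinite.

A vector field $\bfF$ is a \emph{zero-cost flow} if $\cL(\bfF)=0$. The choice $\xi=0$ shows that $\cL\ge0$, so this means exactly that
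\begin{equation}\label{eq:zero}
\ip{\bfF}{\xi}\le\cH(\xi)\qquad\text{for all }\xi.
\end{equation}
When $\cH$ is differentiable in $\xi$, as in~\cite{KLMP}, the unique zero-cost flow is $\bfF=\partial_\xi\cH(0)$.

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:setting}, assume that $\ip W{\dd S}=0$. For a vector field $\bfF$ the following statements are equivalent:
\begin{enumerate}[(a)]
\item $\cH_2$ is reversible for $S$, and $\bfF$ is a zero-cost flow;
\item $\Psi^*$ is even, and $\bfF$ is pre-GENERIC for $(S,\Psi^*,W)$;
\item $\cL$ has the fluctuation symmetry~\eqref{eq:FS}, and $\bfF$ is a zero-cost flow.
\end{enumerate}
They imply $\ip{\bfF}{\dd S}\le0$, so that $S$ is a Lyapunov function.
\end{theorem}

\begin{corollary}\label{cor:main}
Assume in addition that $W=L\dd E$, with $L$ a Poisson operator and $E\in C^1(Z)$. Then the following statements are equivalent:
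\begin{enumerate}[(a)]
\item $\cH_2$ is reversible for $S$ and invariant under translation by multiples of $\dd E$, we have $L\dd S=0$, and $\bfF$ is a zero-cost flow;
\item $\Psi^*$ is even, and $\bfF$ is GENERIC for $(S,E,\Psi^*,L)$.
\end{enumerate}
They imply $\ip{\bfF}{\dd S}\le0$ and $\ip{\bfF}{\dd E}=0$, so that $S$ is a Lyapunov function and $E$ is conserved.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substituting $\xi=\sigma+\eta$ in the definition of $\cL$ and using~\eqref{eq:recentre}, we get
\begin{equation}\label{eq:identity}
\cL(W+v)=\sup_\eta\bigl\{\ip v{\sigma+\eta}-\Psi^*(\eta)\bigr\}+\Psi^*(-\sigma)
=\Psi(v)+\Psi^*(-\sigma)+\ip v\sigma .
\end{equation}
Thus~\eqref{eq:FS} says that $\Psi$ is even, while by~\eqref{eq:recentre} reversibility says that $\Psi^*$ is even. By~\eqref{eq:even} the three symmetries coincide. Since $\ip W\sigma=0$, identity~\eqref{eq:identity} with $v=\bfF-W$ shows that $\cL(\bfF)$ is the left-hand side of~\eqref{eq:balance}. This proves the equivalence. Finally, \eqref{eq:zero} with $\xi=\dd S$ gives $\ip{\bfF}{\dd S}\le\cH_2(\dd S)=\cH_2(0)=0$.
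\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By~\eqref{eq:recentre}, $\cH_2$ and $\Psi^*$ are invariant under the same translations. Hence (a) and (b) arise by adding the same conditions~\eqref{eq:degeneracy} to (a) and (b) of the theorem. Moreover, \eqref{eq:zero} with $\xi=\pm\dd E$ gives $\pm\ip{\bfF}{\dd E}\le\pm\ip{L\dd E}{\dd E}+\cH_2(0)=0$.
\end{proof}

\section{Extending pre-GENERIC to GENERIC}
\label{sec:extension}

\subsection{An auxiliary energy variable}

We keep the setting of Section~\ref{sec:setting} and pass to $Z\times\bR$, with points $(z,a)$ and covectors $(\xi,r)$. Following~\cite{KLMP}, put
\begin{gather*}
\widehat S(z,a)=S(z),\qquad \widehat E(z,a)=a,\qquad \widehat{\bfF}=(\bfF,0),\qquad
\widehat L(\xi,r)=\bigl(rW,\,-\ip W\xi\bigr),\\
\widehat\Psi^*(\xi,r)=\Psi^*(\xi),\qquad
\widehat{\cH}_2(\xi,r)=\cH_2(\xi),\qquad
\widehat{\cH}(\xi,r)=\cH(\xi).
\end{gather*}

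\begin{theorem}\label{thm:extension}
For every vector field $W$, the operator $\widehat L$ is Poisson. The hatted objects are related as in Section~\ref{sec:setting}, with drift $\widehat L\dd\widehat E=(W,0)$. If $\ip W{\dd S}=0$, then $\widehat L\dd\widehat S=0$. If moreover $\bfF$ satisfies one of the statements of Theorem~\ref{thm:main}, then the hatted objects satisfy both statements of Corollary~\ref{cor:main}. In particular, $\widehat{\bfF}$ is then GENERIC for $(\widehat S,\widehat E,\widehat\Psi^*,\widehat L)$.
\end{theorem}

\begin{example}
For the oscillator of Example~\ref{ex:oscillator}, the brackets of the coordinates are
\[
\bigl(\{p,a\},\{a,q\},\{q,p\}\bigr)=(-q,-p,0)=(p,-q,0)\times(0,0,1).
\]
They form the cross product of the drift and the new coordinate direction. The proof rests on the same observation for three arbitrary functions.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
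Write $Xg=\ip W{\dd_zg}$ and $Yg=\partial_ag$. The bracket of $\widehat L$ is
\[
\{g,h\}=Xg\,Yh-Yg\,Xh,
\]
so $\widehat L$ is antisymmetric. Let $f=(f_1,f_2,f_3)$ be smooth, and let $X$ and $Y$ act componentwise. Since $W$ does not depend on $a$, the derivative $YXf$ exists and equals $XYf$. The vector
\[
b:=\bigl(\{f_2,f_3\},\{f_3,f_1\},\{f_1,f_2\}\bigr)=Xf\times Yf\in\bR^3
\]
is everywhere orthogonal to $Xf$ and to $Yf$. Wherever $b$ is differentiable, the product rule therefore gives
\begin{equation}\label{eq:oneline}
0=X(b\cdot Yf)-Y(b\cdot Xf)=Xb\cdot Yf-Yb\cdot Xf=\sum_{i=1}^3\{b_i,f_i\},
\end{equation}
because the terms $b\cdot XYf$ and $b\cdot YXf$ cancel. This is the Jacobi identity~\eqref{eq:Jacobi}.

From $\dd\widehat E=(0,1)$ and $\dd\widehat S=(\dd S,0)$ we get $\widehat L\dd\widehat E=(W,0)$ and $\widehat L\dd\widehat S=(0,-\ip W{\dd S})$. The variable $r$ does not occur in the hatted versions of~\eqref{eq:recentre}, of reversibility, or of~\eqref{eq:zero}, so these are identical to the original ones. Also, $\widehat{\cH}_2$ is invariant along $\dd\widehat E$, being independent of $r$. Thus statement (a) of Theorem~\ref{thm:main} gives statement (a) of Corollary~\ref{cor:main} for the hatted objects, and hence also (b).
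\end{proof}

\begin{remark}\label{rem:surface}
If $z(t)$ is an integral curve of a smooth $W$, then $(t,a)\mapsto f(z(t),a)$ parametrizes a possibly degenerate surface in $\bR^3$, with tangent vectors $Xf,Yf$ and normal $b$. The Jacobi identity $Xb\cdot Yf=Yb\cdot Xf$ expresses the symmetry of its second fundamental form, and~\eqref{eq:oneline} is the textbook proof of that symmetry~\cite[Sec.~3-2]{dC76}. Note that $X$ is never applied to $Xf$, which is why $W$ needs no regularity.
\end{remark}

\subsection{Systems that come with an energy}

The main theorem is now proved. We add the case in which the drift is already of the form $L\dd E$, and the new variable $e$ is the energy of a heat bath~\cite{DPZ13}. In~\cite[Thm.~4.6]{KLMP} this case is derived from the previous extension by a change of coordinates, followed by a change of entropy and of Poisson operator. With~\eqref{eq:zero} it can be checked directly.

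\begin{theorem}\label{thm:bath}
Let $L$ be a Poisson operator, and let $S,E\in C^1(Z)$ satisfy $L(\dd S-\dd E)=0$. Let $\bfF$ be pre-GENERIC for $(S,\Psi^*,W)$ with $W=L\dd E$. For $(z,e)\in Z\times\bR$ define
\[
\overline E=E+e,\qquad \overline S=S-\overline E,\qquad
\overline L(\xi,r)=(L\xi,0),\qquad
\overline\Psi{}^*(\xi,r)=\Psi^*(\xi-r\,\dd E).
\]
Then $\overline{\bfF}=\bigl(\bfF,-\ip{\bfF}{\dd E}\bigr)$ is GENERIC for $(\overline S,\overline E,\overline\Psi{}^*,\overline L)$.
\end{theorem}

\begin{proof}
The bracket of $\overline L$ is that of $L$ at fixed $e$, so $\overline L$ is Poisson. By assumption $\overline L\dd\overline S=0$. The linear map $P(\xi,r)=\xi-r\,\dd E$ satisfies
\[
P\dd\overline E=0,\qquad P\dd\overline S=\dd S,\qquad
\ip{\overline{\bfF}}{\zeta}=\ip{\bfF}{P\zeta},\qquad
\ip{\overline L\dd\overline E}{\zeta}=\ip W{P\zeta}
\]
for all covectors $\zeta$, the last because $\ip W{\dd E}=0$. Let $\cH_2$ and $\cH$ be the Hamiltonians that Section~\ref{sec:setting} associates with $(S,\Psi^*,W)$. Since $\overline\Psi{}^*=\Psi^*\circ P$, those of $(\overline S,\overline\Psi{}^*,\overline L\dd\overline E)$ are $\cH_2\circ P$ and $\cH\circ P$. By Theorem~\ref{thm:main}, $\cH_2$ is reversible for $S$ and~\eqref{eq:zero} holds. Hence $\cH_2\circ P$ is reversible for $\overline S$ and invariant along $\dd\overline E$, and $\ip{\overline{\bfF}}{\zeta}\le\cH(P\zeta)$ for all $\zeta$. This is statement (a) of Corollary~\ref{cor:main}.
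\end{proof}

\section{Conclusion}

The passage from fluctuation symmetry to GENERIC comes down to three formulas. Identity~\eqref{eq:identity} turns the Lagrangian into the pre-GENERIC balance. Inequality~\eqref{eq:zero} yields the decay of entropy and the conservation of energy, and it carries the flow over to the extended space. Equation~\eqref{eq:oneline} is the Jacobi identity. None of them involves a derivative of $\Psi^*$ or of $W$, so the theorem of~\cite{KLMP} covers degenerate and non-smooth dissipation with the same proof.

\begin{thebibliography}{99}

\bibitem{BBM16}
I.~A. Bizyaev, A.~V. Borisov and I.~S. Mamaev.
The Hojman construction and Hamiltonization of nonholonomic systems.
\emph{SIGMA} 12 (2016), 012. arXiv:1510.00181.

\bibitem{dC76}
M.~P. do~Carmo.
\emph{Differential Geometry of Curves and Surfaces}.
Prentice-Hall, 1976.

\bibitem{DO23}
M.~H. Duong and M.~Ottobre.
Non-reversible processes: GENERIC, hypocoercivity and fluctuations.
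\emph{Nonlinearity} 36 (2023). arXiv:2111.00286.

\bibitem{DPZ13}
M.~H. Duong, M.~A. Peletier and J.~Zimmer.
GENERIC formalism of a Vlasov--Fokker--Planck equation and connection to large-deviation principles.
\emph{Nonlinearity} 26 (2013), 2951--2971.

\bibitem{GO97}
M.~Grmela and H.~C. \"Ottinger.
Dynamics and thermodynamics of complex fluids. I. Development of a general formalism.
\emph{Phys. Rev. E} 56 (1997), 6620--6632.

\bibitem{GW26}
X.~Gu and Q.~Wang.
Generalized skew-gradient embedding for thermodynamically consistent systems.
arXiv:2607.09617 (2026).

\bibitem{Ho96}
S.~A. Hojman.
The construction of a Poisson structure out of a symmetry and a conservation law of a dynamical system.
\emph{J. Phys. A} 29 (1996), 667--674.

\bibitem{KLMP18}
R.~C. Kraaij, A.~Lazarescu, C.~Maes and M.~A. Peletier.
Deriving GENERIC from a generalized fluctuation symmetry.
\emph{J. Stat. Phys.} 170 (2018), 492--508. arXiv:1706.10115.

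\bibitem{KLMP}
R.~C. Kraaij, A.~Lazarescu, C.~Maes and M.~A. Peletier.
Fluctuation symmetry leads to GENERIC equations with non-quadratic dissipation.
\emph{Stochastic Process. Appl.} 130 (2020), 139--170.
Statement numbers refer to arXiv:1712.10217.

\bibitem{MPR14}
A.~Mielke, M.~A. Peletier and D.~R.~M. Renger.
On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion.
\emph{Potential Anal.} 41 (2014), 1293--1327. arXiv:1312.7591.

\bibitem{OM53}
L.~Onsager and S.~Machlup.
Fluctuations and irreversible processes.
\emph{Phys. Rev.} 91 (1953), 1505--1512.

\bibitem{Re18}
D.~R.~M. Renger.
Gradient and GENERIC systems in the space of fluxes, applied to reacting particle systems.
\emph{Entropy} 20 (2018), 596. arXiv:1806.10461.

\bibitem{Ro70}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\end{thebibliography}

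\end{document}
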